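# Apex Representatives and the Size of Rank Exact Resolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal rank exact resolution describes a multiparameter persistence module by hooks, which form a stable signed barcode. Botnan, Oppermann, Oudot, and Scoccola conjectured that in two parameters the number of hooks is at most cubic in the size of the input. We prove this conjecture and determine the worst case for every fixed number $d$ of parameters. For presentations of size $n$, it is $\Theta(n^{2d-1})$, over every field and in every degree $0,\dots,2d-2$ of the resolution. The upper bound also holds for the homology of a one-critical filtration with $n$ cells, and simplicial filtrations attain it over $\mathbb F_2$. The proof slices the family of births and deaths into planes, finds apex representatives in each plane, and stretches them across the cubes of a prism. It also yields the Betti tables in $O(n^{2d-2+\omega})$ time.

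```
 (u-1, v)   o--------------o (u, v)     top vertex: fixes the grade
            |              |
            |  z × square  |
            |              |
 (u-1, v-1) o--------------o (u, v-1)
 bottom vertex: supplies z
```

*Figure 1. A square of the prism for $d=2$. Every vertex carries at most $n$ apex representatives. Each vertex, edge, and square contributes at most one hook per representative $z$ at its bottom vertex. There are $O(n^2)$ such cubes.*

## 1 Introduction

A persistence module with several parameters has no barcode, but it does have a signed substitute. Botnan, Oppermann, and Oudot [1] resolve the module by *hooks*, using only exact sequences on which ranks add up; see also [2]. The hooks in the even and odd degrees of the minimal resolution are the positive and negative bars. Botnan, Oppermann, Oudot, and Scoccola [3] prove that this signed barcode is bottleneck stable, and that the smaller one obtained by cancelling opposite bars is not.

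This raises the question of how many bars stability costs. The authors of [3] give a polynomial bound (Theorem 5.18) and conjecture a cubic bound in two parameters (Conjecture 5.30). The conjecture is restated in a survey from April 2026 [4]. For the signed barcode *after* cancellation, a cubic bound is due to Clause et al. [5]; see also Morozov and Patel [6]. It does not control the hooks that cancel. Chachólski et al. [7] express the multiplicity of each hook through a Koszul complex. For an input of size $n$ with $d$ parameters, there are $O(n^{2d})$ such complexes, each of dimension $O(n)$. Using them directly gives $O(n^{2d+1})$ hooks and $O(n^{2d+\omega})$ time.

We remove a factor of $n^2$ from both bounds with an idea from zigzag persistence. Dey, Hou, and Morozov [8] store a whole two-parameter family of compatible homology classes as one cycle, its *apex representative*. They read these cycles off an ordinary persistence computation and stretch them along a prism. The spaces that govern hooks depend on $2d$ parameters and do not split into such families. They do split once we fix all parameters except one birth coordinate and one death coordinate. Each of these planes then has at most $n$ apex representatives, although it has about $n^2$ points. A prism over the other $2d-2$ coordinates glues the planes into a resolution; see Figure 1.

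The result is a bound of $O(n^{2d-1})$ hooks (Theorem 5), which proves the conjecture (Corollary 6). The multiplicities can be computed in $O(n^{2d-2+\omega})$ time (Theorem 7). The exponent $2d-1$ is optimal in every degree and over every field (Theorem 10). Over $\mathbb F_2$ it remains optimal when $n$ counts simplices (Theorem 12). We do not claim that the running time is optimal.

## 2 Background

We fix a field $\Bbbk$ and an integer $d\ge2$. Hidden constants may depend on $d$. Time counts field operations, and $\omega>2$ is any exponent for which $n\times n$ matrices can be multiplied in $O(n^\omega)$ time. We write $[\kappa]=\{1,\dots,\kappa\}$, let $e_J$ be the indicator vector of a set $J$ of coordinates, and order vectors coordinatewise.

**Filtrations.** The input is an increasing family of subcomplexes $X_a$, $a\in[\kappa]^d$, of a complex $X$ with $n$ cells. We study the module $M_a=H_p(X_a)$. The filtration is *one-critical* if every cell enters at a single grade. In that case, replacing coordinates by their ranks gives $\kappa\le n$.

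We use only the chain complex of $X$, so its boundary coefficients may be arbitrary. In particular, a presentation with $n$ generators and relations in total is a one-critical input: the generators are $p$-cells with zero boundary, and the relations are $(p+1)$-cells.

**Free resolutions.** Over a finite poset, the free module with a generator at $q$ is $\Bbbk$ at every $q'\ge q$ and zero elsewhere. Given a free resolution $G$ of a module $U$, its *local complex* at $q$ consists of the generators of grade exactly $q$ and the matrix entries between them. The resolution is *minimal* if all local complexes have zero differential. Every free resolution is the direct sum of the minimal one and a contractible complex. Hence the number $\beta_i(U)(q)$ of generators of grade $q$ in degree $i$ of the minimal resolution satisfies

$$\beta_i(U)(q)=\dim H_i(\text{local complex of }G\text{ at }q)\qquad\text{for every free resolution }G.\tag{1}$$

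Over a product of chains, $\beta_i(U)(q)$ is also the dimension of the $i$-th homology of the Koszul complex, whose term in degree $i$ is $\bigoplus_{|J|=i}U(q-e_J)$ [9].

**Hook resolutions.** Let $a<b$, where $b$ is a grade or a symbol $\infty$ above all grades. The *hook* $L_{a,b}$ is $\Bbbk$ on $\{g: a\le g,\ b\not\le g\}$ and zero elsewhere, with identity maps inside its support. For any module $N$, put
$$\ker_N(a,b)=\ker(N_a\to N_b),\qquad \ker_N(a,\infty)=N_a .$$
This space is $\operatorname{Hom}(L_{a,b},N)$.

A *hook resolution* of $M$ is a complex $Q$ of finite sums of hooks, with a map $Q_0\to M$, such that
$$\cdots\to\ker_{Q_1}(a,b)\to\ker_{Q_0}(a,b)\to\ker_M(a,b)\to0$$
is exact for all $a<b$. These are the projective resolutions of the rank exact structure [1, 3]. A hook resolution is *minimal* if no component of its differential is an isomorphism between two hooks. The minimal one is unique up to isomorphism [1, 3].

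The *rank exact Betti table* $\beta^{\rm rk}_i(M)(a,b)$ is the multiplicity of $L_{a,b}$ in degree $i$ of the minimal resolution. We want to bound
$$h_i(M)=\sum_{a<b}\beta^{\rm rk}_i(M)(a,b).$$

**Remark.** A finitely presented module over $\mathbb R^d$ comes from a module on a finite grid by rounding grades down. Rounding takes hooks to hooks, and exactness at a real pair is exactness at the rounded pair. So it takes the minimal hook resolution to the minimal hook resolution, and working on the grid loses nothing.

**Reduction.** The *pivot* of a non-zero column is its lowest non-zero entry. Every matrix $D$ has a decomposition $R=DV$, with $V$ invertible and upper-triangular, in which the non-zero columns of $R$ have distinct pivots. For a matrix with $O(n)$ rows and columns, such an $R$ can be found in $O(n^\omega)$ time, as can ranks, kernels, and solutions of linear systems [10, 11].

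## 3 Setup

**Births and deaths.** Let $C_a$ and $B_a$ be the $p$-chains and the $p$-boundaries of $X_a$. Let $B_\infty$ be the space of all $p$-cycles of $X$. On the poset
$$\mathcal P=\{(a,b): a\in[\kappa]^d,\ b\in[\kappa]^d\cup\{\infty\},\ a\le b\},$$
ordered componentwise, we define
$$W(a,b)=C_a\cap B_b ,$$
with inclusions as structure maps. This is the space of cycles born by $a$ and dead by $b$. Its dimension is the birth–death function of McCleary and Patel [12]. Since $W(a,a)=B_a$, we have
$$W(a,b)/W(a,a)=\ker_M(a,b).\tag{2}$$

**Folding.** Chachólski et al. [7] obtain relative Betti numbers as ordinary Betti numbers over a poset of pairs, using the module $\ker_M$. We need the following variant for $W$, whose structure maps have the advantage of being injective.

**Claim 1.** *Let $G$ be a free resolution of $W$ over $\mathcal P$, and put $\widehat G(g)=G(g,\infty)/G(g,g)$. Then $\widehat G$ is a hook resolution of $M$, with one hook $L_{a,b}$ for each generator of grade $(a,b)$, $a\ne b$. If $G$ is minimal, so is $\widehat G$. Consequently,*
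$$\beta^{\rm rk}_i(M)(a,b)=\beta_i(W)(a,b)\qquad\text{for all }a<b .$$

*Proof.* A generator of grade $(a,b)$ survives in $\widehat G(g)$ exactly when $a\le g$ and $b\not\le g$. It therefore contributes $L_{a,b}$ if $a\ne b$, and nothing if $a=b$. By (2), the map $G_0\to W$ induces a map $\widehat G_0\to M$.

Take $g<g'$, where $g'$ may be $\infty$. The space $\ker_{\widehat G}(g,g')$ is spanned by the generators with $a\le g$, $b\not\le g$, and $b\le g'$. Hence, as complexes,
$$\ker_{\widehat G}(g,g')=G(g,g')/G(g,g).$$
The augmented complexes $G(g,g)\to W(g,g)\to 0$ and $G(g,g')\to W(g,g')\to 0$ are exact, and the first injects into the second. So their quotient is exact. By (2), that quotient is $\ker_{\widehat G}(g,g')\to\ker_M(g,g')\to0$.

Distinct pairs $a<b$ give non-isomorphic hooks. The component of the differential between two copies of $L_{a,b}$ is an entry of the local complex of $G$ at $(a,b)$. It vanishes when $G$ is minimal. ∎

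**Grid.** To make the poset a product, we identify $\infty$ with $(\kappa+1,\dots,\kappa+1)$ and enlarge $\mathcal P$ to
$$\mathcal P^+=\{(a,b):a\in[\kappa]^d,\ b\in[\kappa+1]^d,\ a\le b\}.$$
Let $\rho:\mathcal P^+\to\mathcal P$ fix the pairs with $b=\infty$. In every other pair, let it lower each coordinate $\kappa+1$ of $b$ to $\kappa$. We extend $W$ to $\mathcal P^+$ as $W\circ\rho$, and extend the notation $B_b$ in the same way.

**Claim 2.** *The Betti tables of the extension agree with those of $W$ on $\mathcal P$ and vanish elsewhere.*

*Proof.* The map $\rho$ is monotone. For $q\in\mathcal P$ and $q'\in\mathcal P^+$, we have $q\le q'$ if and only if $q\le\rho(q')$. So composing with $\rho$ takes the free module generated at $q$ to the free module generated at $q$. It also preserves exactness and matrix entries. It therefore takes the minimal resolution to a minimal resolution with the same generators. ∎

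From now on we split off the first coordinates, writing $a=(x,u)$, $b=(y,v)$, and $w=(u,v)$. Then $\mathcal P^+=\Delta\times\Omega$, where
$$\Delta=\{(x,y)\in[\kappa]\times[\kappa+1]:x\le y\},\qquad \Omega=\{(u,v)\in[\kappa]^{d-1}\times[\kappa+1]^{d-1}:u\le v\}.$$
We write $W(x,y;w)$ for $W(a,b)$. Note that
$$|\Omega|=|\Delta|^{d-1}=\big(\kappa(\kappa+3)/2\big)^{d-1}.\tag{3}$$

## 4 Apex Representatives

For fixed $w=(u,v)$, the *slice* $W(x,y;w)=C_{(x,u)}\cap B_{(y,v)}$ is the intersection of a flag indexed by $x$ with a flag indexed by $y$. The same holds for the spaces $K[b,d]$ of [8], which intersect a sublevel set with a superlevel set. As there, the representatives are columns of a reduced matrix. The underlying fact, that two flags have a common basis, is classical.

**Lemma 3.** *For every $w\in\Omega$ there is a set $\mathcal B^w$ of at most $n$ cycles, each labelled with an* apex *in $\Delta$, with the following property. For every $(x,y)\in\Delta$, the cycles with apex at most $(x,y)$ form a basis of $W(x,y;w)$. For a one-critical input, $\mathcal B^w$ can be computed in $O(n^\omega)$ time.*

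*Proof.* We build a matrix $D$ whose rows are the $p$-cells. Label a row by the first $x$ for which its cell lies in $X_{(x,u)}$, or by $\kappa+1$ if there is no such $x$.

The columns are the boundaries of the $(p+1)$-cells that enter the filtration at some grade $(y,v)$, with coordinates $\kappa+1$ read as $\kappa$. Each is labelled by the first such $y$. If $v=(\kappa+1,\dots,\kappa+1)$, we append a basis of $B_\infty$ with label $\kappa+1$. Sort rows and columns by label. The columns with label at most $y$ span $B_{(y,v)}$.

Let $R=DV$ be reduced. Since $V$ is invertible and upper-triangular, the non-zero columns of $R$ with label at most $y$ form a basis of $B_{(y,v)}$. Their pivots are distinct. So a combination of them lies in $C_{(x,u)}$ if and only if every column used has its pivot in a row with label at most $x$.

Let $\mathcal B^w$ consist of the non-zero columns whose pivot has a label $x'\le\kappa$. If such a column has label $y'$, give it the apex $(x',\max(x',y'))$. For $(x,y)\in\Delta$, this apex is at most $(x,y)$ exactly when $x'\le x$ and $y'\le y$, which proves the basis property. There is at most one pivot per row, so $|\mathcal B^w|\le n$. The computation takes one reduction and at most one kernel. ∎

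We call the elements of $\mathcal B^w$ *apex representatives*. We require no compatibility between the representatives of different slices.

## 5 Lifting

We lift the representatives from the vertices of $\Omega$ to its cubes. The resulting complex is the usual cubical model of a homotopy colimit. What matters for us is that Lemma 3 makes it both free and small.

**Prism.** A *cube* is a pair $(w,J)$, with $J\subseteq\{1,\dots,2d-2\}$, such that all vertices $w-e_I$, $I\subseteq J$, lie in $\Omega$. Its dimension is $|J|$, its *top* is $w$, and its *bottom* is $w-e_J$.

The *prism* $\Pi$ is a complex of free modules over $\mathcal P^+$. In degree $i$ it has a generator
$$z\times(w,J)\quad\text{of grade}\quad(\operatorname{apex}z;\,w)$$
for every $i$-dimensional cube $(w,J)$ and every $z\in\mathcal B^{w-e_J}$. We extend the notation $z\times(w,J)$ linearly in $z$ and set
$$\partial\big(z\times(w,J)\big)=\sum_{j\in J}(-1)^{\varepsilon(j,J)}\Big(z\times(w,J\setminus j)-z\times(w-e_j,J\setminus j)\Big),\tag{4}$$
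where $\varepsilon(j,J)$ counts the elements of $J$ smaller than $j$. The augmentation sends $z\times(w,\emptyset)$ to $z$.

Both terms in (4) respect grades. The second cube has the same bottom as $(w,J)$ and a lower top. The first has the same top and a higher bottom, so $z$ must be rewritten in the basis $\mathcal B^{w-e_{J\setminus j}}$. Because $z\in W(\operatorname{apex}z;\,w-e_{J\setminus j})$, Lemma 3 shows that only representatives with apex at most $\operatorname{apex}z$ are needed.

**Correctness.** To prove exactness we stretch chains along one axis at a time, as the lifting algorithm of [8] does along its time axis.

**Lemma 4.** *The prism $\Pi$ is a free resolution of $W$ over $\mathcal P^+$.*

*Proof.* Fix a grade $(x,y;w^*)$, with $w^*=(u^*,v^*)$. By Lemma 3,
$$\Pi(x,y;w^*)=\bigoplus_{(w,J):\ w\le w^*}W(x,y;\,w-e_J)\times(w,J).$$
This is a subspace of the cubical chains with coefficients in $B_\infty$, and (4) is the cubical boundary. Hence $\partial\partial=0$, and the augmentation vanishes on boundaries.

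For an axis $j$, let $w[t]$ denote $w$ with its $j$-th coordinate replaced by $t$. Define two operators $r$ and $s$. Both vanish on $z\times(w,J)$ if $j\in J$. For $j\notin J$, put
$$r\big(z\times(w,J)\big)=z\times(w[w^*_j],J),\qquad s\big(z\times(w,J)\big)=(-1)^{\varepsilon(j,J)}\sum_{t=w_j+1}^{w^*_j}z\times(w[t],J\cup j).$$
On cubical chains, $\partial s+s\partial=r-\mathrm{id}$. This is the contraction of a path onto its last vertex, tensored with the identity on the other axes.

Neither operator lowers the bottom of a cube, so the coefficient $z$ remains allowed. Thus $r$ and $s$ preserve our complex as long as the new cubes stay in $\Omega$. In that case the complex deformation retracts onto its subcomplex of cubes lying in the face $w_j=w^*_j$.

We retract along the $v$-axes first. Raising a coordinate of $v$ preserves $u\le v$, so the cubes stay in $\Omega$. After these $d-1$ retractions, every remaining vertex has $v=v^*$. We then retract along the $u$-axes. The cubes again stay in $\Omega$, because $u\le u^*\le v^*$.

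What remains is $W(x,y;w^*)\times(w^*,\emptyset)$ in degree zero. The augmentation maps it isomorphically onto $W(x,y;w^*)$. ∎

**Size.** Combining Claims 1 and 2 with Lemmas 3 and 4 gives the upper bound.

**Theorem 5.** *Let $M$ be the homology of a filtration of $n$ cells over $[\kappa]^d$, not necessarily one-critical. Then*
$$h_i(M)\le\binom{2d-2}{i}\,n\left(\frac{\kappa(\kappa+3)}2\right)^{d-1}\qquad\text{and}\qquad\sum_ih_i(M)\le n\,\big(2\kappa(\kappa+3)\big)^{d-1}.$$

*Proof.* By Claims 1 and 2, Lemma 4, and (1), $h_i(M)$ is at most the number of generators of $\Pi$ in degree $i$. There are at most $\binom{2d-2}{i}|\Omega|$ cubes of dimension $i$. Each carries at most $n$ generators. Substitute (3) and sum over $i$. ∎

In particular, $h_i(M)=0$ for $i>2d-2$, which agrees with the global dimension computed in [3].

**Corollary 6.** *If $M$ has a presentation with $n$ generators and relations, or is the homology of a one-critical filtration with $n$ cells, then its minimal rank exact resolution has $O(n^{2d-1})$ hooks. For $d=2$, it has at most $2n^2(n+3)$.*

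The minimal free resolution of $M$ contains a presentation. So the corollary also holds when $n$ is the size of that resolution, and the conjecture of [3] follows.

## 6 Betti Tables

The prism is not minimal, but its local complexes are easy to describe. The one at $(x,y;w)$ is spanned by the generators $z\times(w,J)$ with $\operatorname{apex}z=(x,y)$. The second terms in (4) have a lower top and do not contribute. So the local complex involves only the slices next to $w$.

> **Algorithm 1** Hook-Betti
>
> **Input:** a one-critical filtration with $n$ cells
>
> **Output:** the non-zero values of $\beta^{\rm rk}_i(M)$
>
> For each $w=(u,v)\in\Omega$:
>
> 1. Compute $\mathcal B^{w-e_J}$ for every cube $(w,J)$.
> 2. For every such cube and every $j\in J$, write the elements of $\mathcal B^{w-e_J}$ in the basis $\mathcal B^{w-e_{J\setminus j}}$.
> 3. For every apex $(x,y)$ that occurs, restrict these matrices to the rows and columns with that apex. Assemble them into a complex with the signs in (4).
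> 4. For each of these complexes with $(x,u)\ne(y,v)$, report the non-zero dimensions of its homology as $\beta^{\rm rk}_i(M)\big((x,u),(y,v)\big)$.

**Correctness.** Step 3 builds the local complexes of $\Pi$. By (1) and Lemma 4, their homology gives the Betti tables of $W$ over $\mathcal P^+$. By Claim 2 these vanish outside $\mathcal P$. By Claim 1, away from $a=b$ they are the rank exact Betti tables.

**Running time.** Each $w$ is the top of at most $4^{d-1}$ cubes. Steps 1 and 2 therefore perform a constant number of reductions and linear solves of size $O(n)$. The complexes in Step 3 have total dimension $O(n)$, so all their ranks together take $O(n^\omega)$ time. Multiplying by (3) gives the following.

**Theorem 7.** *The rank exact Betti tables of a presentation, or of the homology of a one-critical filtration, of size $n$ over $[\kappa]^d$ can be computed in $O(\kappa^{2d-2}n^\omega)$ time. This is $O(n^{2d-2+\omega})$, and $O(n^{2+\omega})$ in two parameters.*

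## 7 Two Lower Bounds

**Summary.** We use one family of presentations with two choices of matrix, listed in Table 1. In both cases the hooks that we exhibit survive the cancellation of opposite bars. So the worst case of the smaller signed barcode, $\sum_i(-1)^i\beta^{\rm rk}_i(M)$, is also $\Theta(n^{2d-1})$.

| Matrix | Field | $n$ counts | Degrees $i$ | $h_i(M)$ |
|---|---|---|---|---|
| Hermite interpolation | any | generators and relations | $0,\dots,2d-2$ | $\Omega(n^{2d-1})$ |
| Random linear-size circuit | $\mathbb F_2$ | simplices | $0$ | $\Omega(n^{2d-1})$ |

*Table 1. The examples of this section.*

Let $N=dm$, and let $A$ be an $N\times N$ matrix with rows and columns indexed by $[d]\times[m]$. Write $\mathbf m=(m,\dots,m)$. On the grid $\{0,\dots,2m\}^d$, define $M_A$ by the following presentation:

- generator $(j,l)$ has grade $l\,e_j$;
- relation $(j,l)$ is column $(j,l)$ of $A$ and has grade $\mathbf m+l\,e_j$.

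For $\lambda\in\{0,\dots,m\}^d$, let $E_\lambda\subseteq\Bbbk^N$ be spanned by the unit vectors $(j,l)$ with $l\le\lambda_j$. For $\gamma=(\lambda,\mu)$ in the box $\{0,\dots,m\}^{2d}$, put
$$U(\gamma)=E_\lambda\cap AE_\mu .$$
We write $|\gamma|$ for the sum of the coordinates of $\gamma$, and call $\gamma$ *interior* if all of them are positive.

**Claim 8.** *If $\gamma=(\lambda,\mu)$ is interior, then $\beta^{\rm rk}_i(M_A)(\lambda,\mathbf m+\mu)=\beta_i(U)(\gamma)$.*

*Proof.* We have $W(\lambda,\mathbf m+\mu)=U(\gamma)$. Restricting to the pairs below $(\mathbf m,2\mathbf m)$ does not change the Betti numbers at those pairs. Among them, the pairs with $b\ge\mathbf m$ form an upward closed copy of the box. Outside this copy $W$ vanishes, since no relation has appeared. So the minimal resolution of $U$, extended by zero, is the minimal resolution of the restriction. Since $\lambda\ne\mathbf m+\mu$, Claim 1 applies. ∎

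### 7.1 General position

In this subsection the **setting** is an invertible matrix $A$ such that
$$\dim(E_\lambda+AE_\mu)=\min(|\gamma|,N)\qquad\text{for all }\gamma=(\lambda,\mu).\tag{5}$$

Such a matrix exists if $\Bbbk$ has $2d$ distinct elements $\xi_1,\dots,\xi_{2d}$. On polynomials in $t$ of degree less than $N$, let $\varphi_{j,l}$ be the functional that returns the coefficient of $(t-\xi_j)^{l-1}$ in the expansion at $\xi_j$. By the Chinese remainder theorem, the functionals $\varphi_{j,l}$ with $l\le\gamma_j$ have rank $\min(|\gamma|,N)$. In particular, those with $j\le d$ and $l\le m$ form a basis, and so do those with $j>d$ and $l\le m$. Let $A$ express the second basis in the first.

The next computation is of the kind known for modules of generic type [13].

**Claim 9.** *If $\gamma$ is interior and $|\gamma|=N+i+1$, with $0\le i\le 2d-2$, then $\beta_i(U)(\gamma)=\binom{2d-2}{i}$. All other Betti numbers of $U$ at $\gamma$ vanish.*

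*Proof.* The map $(f,g)\mapsto f-Ag$ gives an exact sequence of modules over the box,
$$0\to U\to E_\lambda\oplus E_\mu\to\Bbbk^N\to T\to0,$$
where $T$ is the cokernel. The two middle modules are free, with generators on the axes, so their Koszul complexes at $\gamma$ are acyclic. Hence $\beta_k(U)(\gamma)=\beta_{k+2}(T)(\gamma)$ for all $k\ge0$.

By (5),
$$\dim U(\gamma-e_J)=\max(0,\,i+1-|J|),\qquad\dim T(\gamma-e_J)=\max(0,\,|J|-i-1).$$
The first formula gives $\beta_k(U)(\gamma)=0$ for $k>i$. The second gives $\beta_{k+2}(T)(\gamma)=0$ for $k<i$. So only degree $i$ is left, and we can read it from the Euler characteristic
$$\sum_k(-1)^k\binom{2d}{k}\max(0,\,i+1-k).$$
This is the coefficient of $t^i$ in $(1-t)^{2d}/(1-t)^2$, which is $(-1)^i\binom{2d-2}{i}$. ∎

**Theorem 10.** *Over every field and for all large $n$, there is a module $M$ whose minimal free resolution has at most $n$ summands and for which $h_i(M)=\Omega(n^{2d-1})$ for every $0\le i\le2d-2$.*

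*Proof.* Suppose first that $\Bbbk$ has at least $2d$ elements. Since $A$ is invertible, the presentation of $M_A$ is a free resolution with $2dm$ summands. There are $\Omega(m^{2d-1})$ interior points with $|\gamma|=dm+i+1$: choose all coordinates but the last within $m/(8d)$ of $m/2$, and solve for the last. Claims 8 and 9 give a hook in degree $i$ for each of them.

If $\Bbbk$ is smaller, build $M_A$ over an extension of degree $e=\lceil\log_2 2d\rceil$ and regard it as a module over $\Bbbk$. Each free summand and each hook becomes $e$ copies of itself. Kernels and exactness are unchanged, and zero components stay zero. So minimal resolutions remain minimal, and all counts are multiplied by the constant $e$. ∎

### 7.2 Simplicial filtrations

A dense matrix can require many more than $N$ simplices. In this subsection the **setting** is $\Bbbk=\mathbb F_2$ and a random matrix $A$ that has a small circuit. The construction of $A$ is due to Ishai et al. [14] and Druk and Ishai [15]. We derive it from the following consequence of Spielman's codes [16] and the expander amplification of Alon et al. [17].

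*There is a constant $q$ such that, for every $N$, some linear map $F:\mathbb F_2^N\to(\mathbb F_2^q)^L$, with $L=O(N)$, is computed by $O(N)$ binary XOR gates and sends every non-zero vector to a word with more than $L/2$ non-zero symbols.*

**Claim 11.** *There is a random $N\times N$ matrix $A$ such that $A^{\mathsf T}$ is always computed by $O(N)$ XOR gates, and $Af$ is uniformly distributed for each $f\ne0$.*

*Proof.* Let $A=F^{\mathsf T}SF$, where $S$ is block diagonal with independent, uniformly random $q\times q$ blocks $S_1,\dots,S_L$. Reversing the circuit for $F$ gives a circuit of size $O(N)$ for $F^{\mathsf T}$. Hence $A^{\mathsf T}=F^{\mathsf T}S^{\mathsf T}F$ has a circuit of size $O(N)$.

For non-zero $f$ and $g$, the words $Ff$ and $Fg$ are both non-zero in some position. So
$$g^{\mathsf T}Af=\sum_l(Fg)_l^{\mathsf T}S_l\,(Ff)_l$$
is a uniform bit. A random vector on which every non-zero functional is uniform is itself uniform. ∎

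**Theorem 12.** *For all large $n$, there is a one-critical $d$-parameter filtration of a two-dimensional simplicial complex with at most $n$ simplices whose homology $M=H_1(\,\cdot\,;\mathbb F_2)$ satisfies $h_0(M)=\Omega(n^{2d-1})$.*

*Proof.* Take $A$ from Claim 11.

1. *$M_A$ is the homology of a filtration with $O(N)$ simplices.*

   Start with one vertex at grade $0$. Add a loop for each generator, at its grade, and regard these loops as the inputs of the circuit for $A^{\mathsf T}$. For each gate, add at grade $\mathbf m$ a new loop and a triangle whose sides are the new loop and the loops of its two arguments. These additions do not change $H_1$, and the output loops represent the columns of $A$.

   Attach a cone to each output loop at the grade of the corresponding relation, skipping outputs that are identically zero. The resulting filtered $\Delta$-complex has $O(N)$ cells and first homology $M_A$. Its second barycentric subdivision is simplicial and has $O(N)$ simplices. Each simplex receives the grade of the smallest cell that contains it.

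2. *For some $A$, $h_0(M_A)=\Omega(m^{2d-1})$.*

   A union bound over the non-zero vectors of $E_\mu$ gives
   $$\Pr[U(\gamma)\ne0]\le2^{|\gamma|-N},\qquad\Pr[A\text{ is not injective on }E_\mu]\le2^{|\mu|-N}.$$
   Fix an integer $c$ with $2^c\ge16d$. Consider the $\Omega(m^{2d-1})$ points $\gamma\in\{c,\dots,m\}^{2d}$ with $|\gamma|=N+1$. Call such a point *good* if $A$ is injective on $E_\mu$ and $U(\gamma-c\,e_j)=0$ for all $2d$ axes $j$. Since $|\mu|-N=1-|\lambda|\le1-dc$, a point fails to be good with probability at most
   $$2^{1-dc}+2d\cdot2^{1-c}\le\tfrac12 .$$
   So we can fix an $A$ for which at least half of the points are good.

   Let $\gamma$ be good. The dimensions of $E_\lambda$ and $AE_\mu$ add up to $N+1$, so $U(\gamma)\ne0$. Choose a minimal $\gamma'\le\gamma$ with $U(\gamma')\neq0$. For every $j$ we have $\gamma'_j>\gamma_j-c$, since otherwise $U(\gamma')\subseteq U(\gamma-c\,e_j)=0$. In particular, $\gamma'$ is interior.

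   The Koszul complex of $U$ at $\gamma'$ consists of $U(\gamma')$ in degree zero. By Claim 8, it gives a hook that occurs in degree zero and in no other degree. Each $\gamma'$ arises from at most $c^{2d}$ good points, so there are $\Omega(m^{2d-1})$ distinct hooks. ∎

## References

1. M. B. Botnan, S. Oppermann, and S. Oudot. Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions. arXiv:2107.06800.
2. B. Blanchette, T. Brüstle, and E. J. Hanson. Homological approximations in persistence theory. *Canadian Journal of Mathematics*, 2024.
3. M. B. Botnan, S. Oppermann, S. Oudot, and L. Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. *Advances in Mathematics*, 2024.
4. U. Bauer, T. Brüstle, and L. Scoccola. An algebraic introduction to persistence. arXiv:2604.07022, 2026.
5. N. Clause, T. K. Dey, F. Mémoli, and B. Wang. Meta-diagrams for 2-parameter persistence. In *SoCG*, 2023.
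6. D. Morozov and A. Patel. Output-sensitive computation of generalized persistence diagrams for 2-filtrations. arXiv:2112.03980.
7. W. Chachólski, A. Guidolin, I. Ren, M. Scolamiero, and F. Tombari. Koszul complexes and relative homological algebra of functors over posets. arXiv:2209.05923.
8. T. K. Dey, T. Hou, and D. Morozov. Apex representatives. In *SoCG*, 2025. arXiv:2502.17704.
9. E. Miller and B. Sturmfels. *Combinatorial Commutative Algebra*. Springer, 2005.
10. J.-G. Dumas, C. Pernet, and Z. Sultan. Fast computation of the rank profile matrix and the generalized Bruhat decomposition. arXiv:1601.01798.
11. D. Morozov and P. Skraba. Persistent (co)homology in matrix multiplication time. arXiv:2412.02591.
12. A. McCleary and A. Patel. Edit distance and persistence diagrams over lattices. *SIAM Journal on Applied Algebra and Geometry*, 6(2):134–155, 2022.
13. H. Charalambous and A. Tchernev. Betti numbers of multigraded modules of generic type. *Journal of Pure and Applied Algebra*, 2015.
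14. Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai. Cryptography with constant computational overhead. In *STOC*, 2008.
15. E. Druk and Y. Ishai. Linear-time encodable codes meeting the Gilbert–Varshamov bound and their cryptographic applications. In *ITCS*, 2014.
16. D. A. Spielman. Linear-time encodable and decodable error-correcting codes. *IEEE Transactions on Information Theory*, 42(6), 1996.
17. N. Alon, J. Bruck, J. Naor, M. Naor, and R. M. Roth. Construction of asymptotically good low-rate error-correcting codes through pseudo-random graphs. *IEEE Transactions on Information Theory*, 38(2), 1992.
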